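\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

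\title[Spectral gap and cutoff for the Swapping Algorithm]{Spectral gap and cutoff for the Swapping Algorithm on the Blume--Emery--Griffiths model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of the Swapping Algorithm on the mean-field Blume--Emery--Griffiths model with $N$ spins, at all temperatures below a continuous phase transition. Ebbers, Kn\"opfel, L\"owe and Vermet bounded the inverse spectral gap by an unspecified polynomial when the transition is of second order. We find its exact asymptotics, including the constant. The order is $N^3\log N$. At the tricritical coupling, which their theorems leave out, it is $N^{10/3}$. In both cases the chain has a total variation cutoff at $\frac12\log N$ times the inverse gap.
\end{abstract}
\maketitle

\section{Introduction}

A Metropolis chain with local moves is slow when its target distribution has well separated modes. The Swapping Algorithm of Geyer \cite{Ge}, also known as Parallel Tempering, is a standard remedy. It runs one chain at each of many temperatures and lets neighboring chains exchange their states.

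Madras and Zheng \cite{MZ} proved that the algorithm mixes in polynomial time on the Curie--Weiss model. Bhatnagar and Randall \cite{BR} proved that it is exponentially slow on the mean-field Potts model, and attributed this to the first order transition. General lower bounds on the spectral gap are due to Woodard, Schmidler and Huber \cite{WSH}, Lee and Shen \cite{LS} and Rudzis \cite{Ru}. These bounds serve to establish polynomial mixing and are not designed to be sharp in the system size.

The mean-field Blume--Emery--Griffiths (BEG) model has transitions of both orders, separated by a tricritical value $K_c$ of its coupling $K$ \cite{EOT}. Its Glauber dynamics was analyzed in \cite{KOT}. The work closest to ours is that of Ebbers, Kn\"opfel, L\"owe and Vermet \cite{EKLV}. They showed that at low temperature the Swapping Algorithm is torpidly mixing in the first order regime, and that for $K>K_c$ its gap is at least the inverse of some polynomial. They do not specify the polynomial, and they do not treat $K=K_c$.

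In this paper we compute the gap and the mixing time up to a factor $1+o(1)$ for all $K\ge K_c$. We know of no earlier determination of the order of the gap, or proof of cutoff, for the Swapping Algorithm on a spin model below a continuous transition. The slow variables are the signs of the magnetizations of the components. A sign changes near the critical temperature, where the chain has a bottleneck which is logarithmic for $K>K_c$ and polynomial for $K=K_c$. A related logarithmic correction for flat-histogram sampling of the mean-field Ising model was found in the physics literature \cite{Wu}.

The signs already play a central role in \cite{MZ,EKLV}, where the state space is partitioned according to them. We use a Fourier decomposition in the signs instead, which loses nothing. At a single temperature we write the Gibbs measure as a mixture of product measures, as Bauerschmidt and Bodineau \cite{BB} do to prove log-Sobolev inequalities. The bottleneck is measured by a test function and a matching flow, as in the Dirichlet and Thomson principles. Our upper bound on the mixing time is related to the $L^2$ argument of Miller and Peres \cite{MP} for lamplighter chains.

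Section 2 defines the algorithm. Section 3 introduces the model and states the two main theorems, which are proved in Sections 4 and 5. The appendices contain the general inequalities that we use and the analysis of the free energy.

\section{The Swapping Algorithm}

We use the chain of \cite{EKLV}. Let $\Omega=\{-1,0,1\}^N$, let $H$ be a function on $\Omega$, and put $\pi_b\propto e^{bH}$. If $\sigma,\sigma'$ differ in exactly one spin, the Metropolis kernel is
\[
T_b(\sigma,\sigma')=\frac1{4N}\min\Big(1,\frac{\pi_b(\sigma')}{\pi_b(\sigma)}\Big).
\]
The remaining probability, which is at least $\frac12$, is $T_b(\sigma,\sigma)$.

Fix the target inverse temperature $\beta$. Let $c_1N\le M\le c_2N$ for constants $c_1,c_2>0$, and put $n=M+1$, $\delta=\beta/M$ and $\beta_i=i\delta$. We call $i\in\{0,\dots,M\}$ a level, and a subscript $i$ stands for $b=\beta_i$. On $\Omega^n$ consider $\pi=\bigotimes_i\pi_i$, and let $\tau_i$ exchange the components $x_i$ and $x_{i+1}$.

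The kernel $P$ does nothing with probability $\frac12$. Otherwise it picks a uniform level $i$ and updates $x_i$ by $T_i$. The kernel $Q$ proposes each $\tau_i$ with probability $\frac1{2M}$ and accepts with probability $\min(1,\pi(\tau_ix)/\pi(x))$. The Swapping chain is
\[
W=QPQ .
\]
All three kernels are $\pi$-reversible and have nonnegative spectrum. We write $\Gap(W)$ for one minus the second largest eigenvalue, and
\[
t_{\rm mix}(\eps)=\min\{t:\ \max_x\|W^t(x,\cdot)-\pi\|_{\rm TV}\le\eps\}.
\]

\section{Results}

The BEG Hamiltonian is $H=-R+KS^2/N$, where $S=\sum_j\sigma_j$ and $R=\sum_j\sigma_j^2$. Throughout,
\[
K\ge K_c=\frac{3}{2\log4}=1.0820\ldots
\]
The critical inverse temperature $\beta_c$ is the smaller root of $4bK=e^b+2$. It is called $\beta_c^{(2)}(K)$ in \cite{EKLV}. We have $\beta_c\le\log4$, with equality exactly for $K=K_c$.

Let $\mu_{b,z}\propto e^{-bR+zS}$, which is a product measure. A Gaussian integration gives
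\begin{equation}\label{mix}
\pi_b=\int_{\mathbb R}\mu_{b,z}\,\nu_b(z)\,dz,\qquad \nu_b\propto e^{-NG_b},
\end{equation}
with the free energy
\[
G_b(z)=\frac{z^2}{4bK}-\log(1+2e^{-b}\cosh z).
\]
For $b=0$ we take $z=0$. Let $m_b(z)$ and $r_b(z)$ be the means of $\sigma_1$ and $\sigma_1^2$ under $\mu_{b,z}$, and let $h_b=Km_b^2-r_b$. Put
\[
\Delta=b-\beta_c,\qquad r_c=r_{\beta_c}(0)=\frac1{2\beta_cK},\qquad \alpha=2K-\tfrac12e^{\beta_c}.
\]
Let $p=2$, $\gamma=(4-e^{\beta_c})/12$ if $K>K_c$, and $p=3$, $\gamma=1/60$ if $K=K_c$. The following is proved in Appendix B.

\begin{proposition}\label{land}
(a) $G_b$ has a unique minimum point $z_b$ on $[0,\infty)$, and $z_b=0$ if and only if $b\le\beta_c$. For $b<\beta_c$ we have $G_b''\ge G_b''(0)>0$. For $b>\beta_c$ the point $z_b$ is smooth in $b$, $G_b''(z_b)>0$, and every critical point $z\ne\pm z_b$ has $h_b(z)<h_b(z_b)$.

(b) As $(\Delta,z)\to0$,
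\[
G_b'(z)=r_c^2z\big[(\gamma+o(1))z^{2p-2}-(\alpha+o(1))\Delta\big].
\]
Uniformly for small $|\Delta|$ and all $z\ge0$,
\[
G_b'(z)\asymp z\,\frac{z^{2p-2}-z_b^{2p-2}+\Delta_-}{1+z^{2p-2}},\qquad
|G_b''(z)|\le C\big(|\Delta|+\min(1,z^{2p-2})\big).
\]
If $p=2$, then $z_b^2$ and $G_b''(z_b)$ extend analytically from $\Delta>0$ to $\Delta=0$, where they have simple zeros.
\end{proposition}

For the tricritical case let $q_s(y)\propto e^{sy^2-y^6}$ be a probability density on $\mathbb R$, and put
\[
w(y)=\int_{\mathbb R}q_s(y)\,ds,\qquad \cI=\int_0^\infty\frac{dy}{w(y)} .
\]
The function $w$ is finite and continuous for $y>0$. We show in Section \ref{neck} that $w(y)\ge c(1+y)^3$, so $0<\cI<\infty$.

\begin{theorem}\label{gap}
Let $\beta>\beta_c$. As $N\to\infty$,
\[
\frac1{\Gap(QPQ)}\sim
\begin{cases}
\dfrac{4K-e^{\beta_c}}{K\beta_c\,(4-e^{\beta_c})}\,(\beta-\beta_c)\,MN^2\log N&\text{if }K>K_c,\\[3mm]
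\dfrac{16}{9}\,15^{2/3}(K_c-1)\,\cI\,(\beta-\beta_c)\,MN^{7/3}&\text{if }K=K_c.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{cut}
Let $K\ge K_c$ and $\beta>\beta_c$. For every $\eps\in(0,1)$,
\[
t_{\rm mix}(\eps)\sim\frac{\log N}{2\Gap(QPQ)} .
\]
\end{theorem}

\begin{remark}
The upper bound on the gap comes from a symmetric function of the components. It therefore remains true if $Q$ is replaced by any $\pi$-reversible kernel that only permutes components. No such exchange rule improves the gap of neighbor swaps, even by a constant factor. We do not sharpen the torpid mixing theorem of \cite{EKLV} for $K<K_c$, and our proofs use $M\asymp N$.
\end{remark}

\section{Proof of Theorem \ref{gap}}

Constants $c,C>0$ depend only on $K,\beta,c_1,c_2$, and $N$ is large. Fix $\Delta_0>0$ such that $2\Delta_0<\min(1,\beta_c,\beta-\beta_c)$ and the bounds of Proposition \ref{land}(b) hold for $|\Delta|\le2\Delta_0$. Put $\theta=\max(|\Delta|,N^{-1+1/p})$ in this range and $\theta=1$ otherwise. Let
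\[
\ell=\theta^{1/(2p-2)},\qquad\lambda=(N\theta)^{-1/2}.
\]
Then $z_b\le C\ell$, $\lambda\le\ell$ and $\ell^2\ge\max(\theta,N^{-1/2})$. Further let $\Theta=\frac43r_cN^2$, $\omega=(3240/N)^{1/6}$, $\omega'=18/(\alpha N\omega^2)$, and
\[
\cR=\begin{cases}\Theta\delta\,\dfrac{\alpha}{8\gamma}\log N&(p=2),\\[3mm]
\Theta\delta\,\dfrac{\omega^2}{2\omega'}\,\cI&(p=3),\end{cases}
\qquad\cT=\frac{\beta-\beta_c}{\delta}\,\cR .
\]
Theorem \ref{gap} is the statement $\Gap(W)\sim1/(2n\cT)$. The number $\cR$ is the resistance of the bottleneck, and has order $N\log N$ or $N^{4/3}$. Put $\cR_j=N+\sum_{i\ge j}\ell_i^2/\theta_i^2$. Since $\ell^2/\theta^2$ equals $\theta^{-1}$ or $\theta^{-3/2}$,
\begin{equation}\label{Rj}
N\ell_j^2/\theta_j\le C\cR_j,\qquad \cR_j\le C\cR .
\end{equation}

\subsection{Decomposition by parity}
Norms and $\E$ refer to $\pi$, and $\E_i,\Var_i$ act on the component $x_i$. For $v$ on $\Omega$ let
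\[
\Gamma v(\sigma)=\tfrac12\sum_{\sigma'}T_b(\sigma,\sigma')(v(\sigma')-v(\sigma))^2,\qquad\cE_b(v)=\pi_b(\Gamma v).
\]
For $F$ on $\Omega^n$, let $\cE_i(F)$ be this form in $x_i$, averaged over the other components. Let $\cS_i(F)=\|F-F\circ\tau_i\|^2$ and $\cS_M=0$. As $\delta|H|\le C$, swaps are accepted with probability at least $c$. Hence
\[
\cD(F):=2n\langle F,(2-P-Q)F\rangle\ge\sum_i\cE_i(F)+c\sum_i\cS_i(F).
\]

Let $D_iF$ be the odd part of $F$ under $x_i\mapsto-x_i$. The $D_i$ are commuting orthogonal projections. They satisfy $\cE_k(D_iF)\le\cE_k(F)$ and
\begin{equation}\label{comm}
(D_{i+1}F)\circ\tau_i=D_i(F\circ\tau_i).
\end{equation}
Let $\cH_d$ be the eigenspace of $\sum_iD_i$ for the eigenvalue $d$. Both $P$ and $Q$ preserve $\cH_d$. We call the functions in $\cH_0$ even. Let $\bar F\ge0$ be the even function whose square is the average of $F^2$ over the $2^n$ reflections. The triangle inequality gives $\cE_i(\bar F)\le\cE_i(F)$.

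\begin{proposition}\label{main}
(a) For $F\in\cH_0$ we have $\Var F+\Ent F^2\le CN^2\cD(F)$.

(b) For $F\in\cH_d$ with $\|F\|=1$ we have $\cD(F)\ge cd/\cT$. Uniformly in $1\le d\le n/\log N$, we have $\cD(F)\ge(1-o(1))d/\cT$.

(c) There is an odd function $g$ of $S$, with $|g|\le1$ and $g=0$ for $|S|\le1$, such that $\sum_i\pi_i(g^2)\sim(\beta-\beta_c)/\delta$ and $\sum_i\cE_i(g)\le(1+o(1))/\cR$.
\end{proposition}

This implies the theorem. Indeed, $W\le Q^2$ and
\begin{equation}\label{IW}
1-W=(1-Q^2)+Q(1-P)Q\ge Q(2-P-Q)Q .
\end{equation}
So on any subspace preserved by $P$ and $Q$,
\begin{equation}\label{Wnorm}
\cD\ge2n\kappa\|\cdot\|^2\quad\Longrightarrow\quad W\le(1+\kappa)^{-1}.
\end{equation}
As $N^2=o(\cT)$, parts (a) and (b) give $\Gap(W)\ge(1-o(1))/(2n\cT)$. The function $\sum_ig(x_i)$ has mean zero and is fixed by $Q$. Its Rayleigh quotient is $\sum_i\cE_i(g)/(2n\sum_i\pi_i(g^2))$, so (c) gives the opposite bound. The rest of this section proves Proposition \ref{main}.

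\subsection{Speed of convergence at one temperature}
Write $\mu=\mu_{b,z}$ and $\nu=\nu_b$, and let $\nu^+=2\nu$ on $[0,\infty)$. For $v$ on $\Omega$ put $U(z)=\mu(v)$ and $\hat v(z)=\mu(v^2)^{1/2}$. Uniformly in $z$,
\begin{equation}\label{prod}
\Var_\mu v+\Ent_\mu v^2\le CN\mu(\Gamma v),\qquad U'^2+\hat v'^2\le CN^2\mu(\Gamma v).
\end{equation}
The first bound follows from Lemma \ref{std}(i) and (iii), as $T_b\ge c/N$ between neighbors. For the second, write $U'=\Cov_\mu(v,S)$ and $2\hat v\hat v'=\Cov_\mu(v^2,S)$ as sums of one-spin conditional covariances, and use Cauchy--Schwarz. The bounded differences inequality gives
\begin{equation}\label{conc}
\mu(|H/N-h_b(z)|>u)\le Ce^{-cNu^2}.
\end{equation}

Let $|\Delta|\le2\Delta_0$, and let $\varrho$ be the distance of $z\ge0$ from $\{0,z_b\}$. By Proposition \ref{land}(b), $|G_b'|\ge c|\Delta|\varrho+c\min(1,\varrho)^{2p-1}$. So $NG_b$ changes by at least $c$ on every subinterval of length $\lambda$ of $[0,z_b]$ or $[z_b,\infty)$. This and Lemma \ref{hardy} give
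\begin{gather}
\Var_{\nu^+}f\le\nu^+\big((f-f(z_b))^2\big)\le C\lambda^2\nu^+(f'^2),\label{half}\\
\nu\big(\big||z|-z_b\big|>u\lambda\big)\le Ce^{-cu}.\label{tail}
\end{gather}
By Proposition \ref{land}(a) and Laplace's method, \eqref{tail} holds for all $b\le\beta$.

\begin{lemma}\label{one}
(i) Let $\Delta\le2\Delta_0$. If $v$ is even or $\Delta\le0$, then
\[
\Var_{\pi_b}v\le CN\theta^{-1}\cE_b(v),\qquad\Ent_{\pi_b}v^2\le CN^2\cE_b(v).
\]
(ii) Let $\xi=\pi_{b\pm\delta}/\pi_b-1$. For all $b\le\beta$ and all $v$,
\[
\pi_b(\xi^2)\le\frac{C\ell^2}{N\theta},\qquad
\pi_b(v^2|\xi|)\le C\ell^2\Big(\pi_b(v^2)+\frac N\theta\cE_b(v)\Big).
\]
\end{lemma}

\begin{proof}
(i) By \eqref{mix}, $\Var v=\nu(\Var_\mu v)+\Var_\nu U$ and $\Ent v^2=\nu(\Ent_\mu v^2)+\Ent_\nu\hat v^2$. For $\Delta<-2\Delta_0$ both claims follow from \eqref{prod} and Lemma \ref{std}(iv). Let $|\Delta|\le2\Delta_0$. The variance bound follows from \eqref{prod} and \eqref{half}. If $\Delta\le0$, we use \eqref{half} on both half-lines.

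Put $\upsilon(z)=\min(z^2,|z|^{2p-2})$. Proposition \ref{land}(b) gives $|G''|+G-G(z_b)\le C(\theta+\upsilon)$. For a large constant $A$ it also gives $NG'^2\ge cA^{2p}\upsilon$ when $|z|\ge A\ell$, because $N\ell^{2p}\ge1$. For the other $z$ we have $\upsilon\le A^{2p-2}\theta$. Expanding $\nu((f'-NG'f/2)^2)\ge0$ and integrating by parts yields
\[
\nu(f'^2)\ge\nu\big(f^2(N^2G'^2/4-NG''/2)\big).
\]
Together these facts imply
\begin{equation}\label{weight}
\nu\big(f^2(N^2G'^2+N\upsilon)\big)\le C\nu(f'^2)+CN\theta\,\nu(f^2).
\end{equation}
If $\nu(f^2)=1$, write $\log f^2=\log(f^2\nu)+\log(1/\nu)$. The first term is at most
\[
\int|(f^2\nu)'|\le2+\nu(f'^2)+N^2\nu(f^2G'^2),
\]
and the second is at most $C+N(G-G(z_b))$. Hence $\Ent_\nu f^2$ is bounded by the right side of \eqref{weight}. With $f=\hat v$ we get
\[
\Ent v^2\le CN^2\cE_b(v)+CN\theta\,\pi_b(v^2).
\]
Apply this to $v-\pi_b(v)$, and use the variance bound and Lemma \ref{std}(iii).

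(ii) Since $\delta|H|\le C$, we have $c\le1+\xi\le C$ and $|\xi(\sigma)|\le C\delta\,\pi_b(|H(\sigma)-H|)$. Also $|h_b(z)-h_b(z')|\le C|z^2-z'^2|$. So \eqref{conc} and \eqref{tail} give $\Var(H/N)\le C/N+C\ell^2\lambda^2$, which proves the first bound.

The second bound is trivial if $\ell=1$. Otherwise let $Y=|H/N-h_b(0)|$, so that $|\xi|\le C(Y+\pi_b(Y))$. It suffices to prove the bound with $Y$ in place of $|\xi|$, since $v=1$ then gives $\pi_b(Y)\le C\ell^2$. We have
\[
Y\le|H/N-h_b(z)|+C\ell^2(1+\upsilon(z)/\theta).
\]
By \eqref{prod}, \eqref{conc} and Lemma \ref{std}(ii), the first term contributes at most $CN^{-1/2}(\pi_b(v^2)+N\cE_b(v))$. The second is handled by \eqref{weight} with $f=\hat v$.
\end{proof}

For large $b$ the point $z=0$ is again a local minimum of $G_b$, and Lemma \ref{one}(i) fails. Let $\Delta_0\le\Delta\le\beta-\beta_c$ and $e(b)=h_b(z_b)$. By Proposition \ref{land}(a) and compactness, there is $\eta>0$ such that $h_b\le e(b)-4\eta$ at all critical points other than $\pm z_b$. Put
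\[
B_b=\{H/N\le e(b)-\eta\},\qquad B_b'=B_b\cap\{H/N>e(b)-2\eta\}.
\]
By \eqref{conc} and Laplace's method, $\pi_b(B_b)\le e^{-cN}$.

\begin{lemma}\label{cold}
Let $\Delta\ge\Delta_0$. For all $v$,
\[
\pi_b(v^2\one_{B_b'})\le C\cE_b(v)+e^{-cN}\pi_b(v^2).
\]
For even $v$,
\[
\Var_{\pi_b}v\le CN\cE_b(v)+C\pi_b(v^2\one_{B_b})+e^{-cN}\pi_b(v^2).
\]
\end{lemma}

\begin{proof}
Call an event for the pair $(z,\sigma)$ negligible if the integral of $v^2$ over it is at most $C\cE_b(v)+e^{-cN}\pi_b(v^2)$. The event $\{|H/N-h_b(z)|>\eta/2\}$ is negligible. To see this, apply Lemma \ref{std}(ii) under $\mu$ to $c'N$ times its indicator, with $c'$ small, and use \eqref{prod} and \eqref{conc}.

For fixed $\kappa>0$ the event $\{|G'(z)|\ge\kappa\}$ is negligible too. Since $G''$ is bounded, we can cut $\mathbb R$ into intervals of one fixed length such that, whenever an interval $J$ meets this set, $|G'|\ge\kappa/2$ on $J$ and on the next two intervals in the direction in which $G$ decreases. Take $z_*$ in the second of them. Lemma \ref{hardy} with $\lambda=1/N$ gives
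\[
\int_J\hat v^2\nu\le CN^{-2}\int\hat v'^2\nu+e^{-cN}\hat v(z_*)^2\nu(z_*),
\]
where the integral on the right is over the three intervals. Now average over $z_*$, sum over $J$, and use \eqref{prod}.

For small $\kappa$, these two events cover $\{\sigma\in B_b'\}$. This proves the first claim.

Let $J_0$ be a neighborhood of $z_b$ of fixed length on which $G''\ge c$, and let $u_0$ be the $\nu$-mean of $U$ on $J_0$. For even $v$,
\[
\Var v\le CN\cE_b(v)+\nu^+\big((U-u_0)^2\big).
\]
By Lemma \ref{std}(iv), $J_0$ contributes at most $CN\cE_b(v)$ to the last term. Its complement contributes at most $2\nu^+(\hat v^2\one_{J_0^c})+e^{-cN}\pi_b(v^2)$. For small $\kappa$, the event $\{|z|\notin J_0\}$ is covered by the two negligible events and $\{\sigma\in B_b\}$. This proves the second claim.
\end{proof}

\subsection{Speed of convergence of even functions}
Swaps move a metastable component quickly toward higher temperatures. To express this, put $\cD'(F)=\cD(F)+N^{-5}\|F\|^2$ and
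\[
\cV_i=\cE_i(F)+\cS_i(F)+N^{-6}\|F\|^2+N^{-1}\E(F^2;\,x_i\in B_i),
\]
where the last term is present only if $\Delta_i>2\Delta_0$.

\begin{lemma}\label{meta}
For every $F$ we have $\sum_i\cV_i\le C\cD'(F)$.
\end{lemma}

\begin{proof}
Choose $i_0$ with $\Delta_0\le\Delta_{i_0}\le2\Delta_0$ and $\cE_{i_0}(F)\le C\cD(F)/N$. Let $O_k$ be the event that $k$ is the smallest level $\ge i_0$ with $x_k\in B_k$, and put $a_k=\E(F^2;O_k)$. By Lemma \ref{one}(i),
\[
a_{i_0}\le2\E\Var_{i_0}\bar F+2e^{-cN}\|F\|^2\le C\cD'(F).
\]
Let $k>i_0$, $x\in O_k$ and $x_k\notin B_k'$. Since $e(\cdot)$ is continuous, $x_k\in B_{k-1}$ and $H(x_{k-1})-H(x_k)\ge\eta N/2$. Hence $\tau_{k-1}x\in O_{k-1}$ and $\pi(x)\le e^{-2c}\pi(\tau_{k-1}x)$. Now use
\[
F^2\le e^c(F\circ\tau_{k-1})^2+C(F-F\circ\tau_{k-1})^2
\]
for these $x$, and Lemma \ref{cold} for those with $x_k\in B_k'$. This gives
\[
a_k\le e^{-c}a_{k-1}+C\cS_{k-1}(F)+C\cE_k(F)+N^{-6}\|F\|^2 .
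\]
Summing, $\sum_ka_k\le C\cD'(F)$. Finally, $\E(F^2;x_i\in B_i)\le\sum_ka_k$ for each $i\ge i_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(a)]
By Lemma \ref{std}(iii) we may assume $\E F=0$. Lemmas \ref{one}(i) and \ref{cold} bound the mean conditional variance and entropy in $x_i$ by $CN^2\cV_i$. For $\Delta_i>2\Delta_0$ we use here that $\Ent_{\pi_i}v^2\le CN\Var_{\pi_i}v$, by Lemma \ref{std}(iii). Tensorization and Lemma \ref{meta} give
\[
\|F\|^2+\Ent F^2\le CN^2\cD(F)+CN^{-3}\|F\|^2,
\]
and the last term is absorbed on the left.
\end{proof}

\subsection{The bottleneck at the critical temperature}\label{neck}
Let $p=3$ and $s=\Delta/\omega'$. By Proposition \ref{land}(b), $N(G_b(\omega y)-G_b(0))\to y^6-sy^2$. With \eqref{tail} this gives
\begin{equation}\label{scal}
\omega\nu_b(\omega y)/q_s(y)\to1\quad\text{uniformly for bounded }s,y .
\end{equation}
By Laplace's method,
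\begin{equation}\label{qlow}
q_s(y)\ge c\sqrt s\quad\text{if }s\ge1\text{ and }|y-(s/3)^{1/4}|\le2s^{-1/2}.
\end{equation}
For $y\ge1$ integrate this over $3y^4-y\le s\le3y^4$. For $y\le1$ use the positivity of $q_s$. We obtain
\begin{equation}\label{wlow}
\int_0^{s'}q_s(y)\,ds\ge c(1+y)^3\quad\text{if }y\ge0\text{ and }s'\ge3\max(1,y^4).
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}(c)]
Put $\zeta=S/(Nr_c)$ and $g=\phi(\zeta)$. Here $\phi$ is odd, vanishes on $[0,\zeta_0]$ and increases to the value $1$, which it keeps on $[\zeta_1,\infty)$. We will have $N^{-1/4}\le\zeta_0<\zeta_1=o(1)$. Outside an event of probability $O(N^{-10})$, the pair $(z,\sigma)$ satisfies
\[
|S/N-m_b(z)|+|R/N-r_b(z)|\le N^{-1/3},\qquad\big||z|-z_b\big|\le\lambda\log^2N .
\]
So $\pi_b(g^2)\to\one_{b>\beta_c}$ uniformly away from $\beta_c$, which gives the claim on $\sum_i\pi_i(g^2)$.

Under the same conditions, $\Gamma g\ne0$ forces $\Delta=o(1)$, $\zeta\sim z=o(1)$ and $R/N\to r_c$. The three types of move $\pm1\to0$, $0\to\pm1$ and $\pm1\to\mp1$ then each have probability $r_c/4+o(1)$. They change $S$ by $1$, $1$ and $2$ in absolute value. Thus $\Gamma\zeta\sim1/\Theta$, and
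\[
\Gamma g\le(1+o(1))\,\Theta^{-1}\sup\phi'^2,
\]
where the supremum is over an interval $z(1\pm o(1))$.

For $p=2$ take $\zeta_0=N^{-1/4}\log^3N$ and $\zeta_1=1/\log N$. In between let $\phi'(\zeta)=1/(L\zeta)$, where $L=\log(\zeta_1/\zeta_0)\sim\frac14\log N$. Then $\Gamma g\neq0$ forces $z^2\sim z_b^2\sim\alpha\Delta/\gamma$. Hence
\[
\sum_i\cE_i(g)\le\frac{1+o(1)}{\Theta L^2}\sum_{i:\ \zeta_0/2\le z_i\le2\zeta_1}\frac{\gamma}{\alpha\Delta_i}\sim\frac{2\gamma}{\alpha\Theta\delta L}\sim\frac1\cR .
\]

For $p=3$ take $\phi(\zeta)=\phi_0(\zeta/\omega)$, where $\phi_0'$ is continuous with compact support in $\mathbb R\setminus\{0\}$. By \eqref{tail}, $z/\omega$ lies near this support with probability at most $C'e^{-c'\sqrt{|s|}}$. So \eqref{scal} and dominated convergence give
\[
\sum_i\cE_i(g)\le(1+o(1))\frac{2\omega'}{\Theta\delta\omega^2}\int_0^\infty\phi_0'^2w .
\]
The infimum of the integral over $\phi_0$ is $1/\cI$. A diagonal choice of $\phi_0$ finishes the proof.
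\end{proof}

The next lemma is the matching bound for a single component moving through the levels.

\begin{lemma}\label{flow}
Let $\eps>0$. For large $N$ there are a level $j_0$ and a nonempty set $\cJ$ of levels $j>j_0$ with $\Delta_j>0$, such that $|\Delta_{j_0}|+\max_{j\in\cJ}\Delta_j\to0$ and the following holds. For every $j\in\cJ$ we have $\cR_j\le\eps\cR$, and all odd functions $u_{j_0},\dots,u_j$ on $\Omega$ satisfy
\[
\frac{\pi_j(u_j^2)}{\cR}\le(1+\eps)\sum_{i=j_0}^j\cE_i(u_i)+\eps|\cJ|\,\cE_j(u_j)+\eps\sum_{i=j_0}^{j-1}\pi_i\big((u_{i+1}-u_i)^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the sharp constant in \eqref{prod}.} As $(\Delta,z,1/N)\to0$, uniformly in $v$,
\begin{equation}\label{sharp}
U'(z)^2\le(1+o(1))\,\Theta\,\mu(\Gamma v).
\end{equation}
To see this, let $\tilde T$ be the Metropolis kernel of $\mu$. It is the average of $N$ copies of a one-spin kernel $\tilde t$. Let $\psi$ be the mean zero solution of $(1-\tilde t)\psi=\sigma_1-m_b(z)$. It is continuous in $(b,z)$ and equals $\frac43\sigma_1$ at $z=0$. With $f=\sum_k\psi(\sigma_k)$,
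\[
U'(z)=\frac N2\sum_{\sigma,\sigma'}\mu(\sigma)\tilde T(\sigma,\sigma')(v(\sigma')-v(\sigma))(f(\sigma')-f(\sigma)).
\]
By Cauchy--Schwarz,
\[
U'(z)^2\le N^2\mu(\Gamma v)\cdot\frac12\sum_{\sigma,\sigma'}\mu(\sigma)\frac{\tilde T(\sigma,\sigma')^2}{T_b(\sigma,\sigma')}(f(\sigma')-f(\sigma))^2,
\]
the sum being over neighbors. For these, $|\log(\tilde T/T_b)|\le C(|z|+(|S|+1)/N)$. So the last factor is $\Cov_\mu(\psi,\sigma_1)+o(1)=\frac43r_c+o(1)$. This proves \eqref{sharp}.

\emph{Step 2: reduction to a flow.} Let $U_i(z)=\mu_{\beta_i,z}(u_i)$, which is odd in $z$. The density $\mu_{\beta_{i+1},z}/\mu_{\beta_i,z}$ is bounded and has variance at most $C/N$. So \eqref{prod} gives
\begin{equation}\label{step}
\nu_i\big((U_{i+1}-U_i)^2\big)\le C\pi_i\big((u_{i+1}-u_i)^2\big)+C\cE_i(u_i).
\end{equation}
Let $\Psi_{j_0}=0,\Psi_{j_0+1},\dots,\Psi_j$ be smooth functions on $[0,\infty)$, supported in $[0,o(1)]$, with $\Psi_j(0)=1$. Put
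\[
\cC=\sum_{i>j_0}\int\frac{(\Psi_i-\Psi_{i-1})^2}{\nu_i^+},\qquad
\chi_i=\int\frac{\Psi_i'^2}{\nu_i^+},\qquad X_i=\int\Psi_iU_i'=-\int\Psi_i'U_i .
\]
Then
\[
X_i-X_{i-1}=\int(\Psi_i-\Psi_{i-1})U_i'-\int\Psi_{i-1}'(U_i-U_{i-1}).
\]
By \eqref{sharp} and Cauchy--Schwarz,
\[
|X_j|\le\Big((1+o(1))\Theta\cC\sum_i\cE_i(u_i)\Big)^{1/2}+\Big(n\max_i\chi_i\sum_i\nu_i\big((U_{i+1}-U_i)^2\big)\Big)^{1/2}.
\]
As $-\Psi_j'$ has integral one, $\chi_j\ge1$ and $|X_j-\nu_j^+(U_j)|^2\le\chi_j\Var_{\nu_j^+}U_j$. So \eqref{prod} and \eqref{half} give
\[
\pi_j(u_j^2)^{1/2}\le|X_j|+C\big(\chi_jN\theta_j^{-1}\cE_j(u_j)\big)^{1/2}.
\]
Recall \eqref{step} and $n=o(\cR)$. It now suffices to achieve, for any given $\eps'>0$,
\begin{equation}\label{goal}
\Theta\cC\le(1+\eps')\cR,\qquad\max_i\chi_i=O(1),\qquad\frac{\chi_jN}{\theta_j|\cJ|}+\cR_j\le\eps'\cR .
\end{equation}
The $O(1)$ may depend on $\eps'$. Below, $\vartheta$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

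\emph{Step 3: $p=2$.} Let $j_0$ be the first level with $\sqrt N\Delta\ge1$, and let $\cJ=\{j:1\le\Delta_j\log N\le2\}$. Let $\varphi$ be the standard normal density. Choose a smooth $\Psi$ decreasing from $1$ to $0$, with $\Psi'$ compactly supported and $\int\Psi'^2/\varphi\le1+\eps'/2$. Put $\varsigma_b=(NG_b''(z_b))^{-1/2}$ and
\[
\Psi_b(z)=\vartheta(\sqrt N\Delta-2)\,\Psi\big((z-z_b)/\varsigma_b\big).
\]
Let $\sqrt N\Delta\to\infty$ and $\Delta\to0$. From $|G_b'''(z)|\le C|z|$ and \eqref{tail} we get $\varsigma_b\nu_b^+(z_b+\varsigma_by)\to\varphi(y)$ locally uniformly. With dots for derivatives in $b$, Proposition \ref{land}(b) gives
\[
\dot z_b^2\sim\frac{\alpha}{4\gamma\Delta},\qquad\dot\varsigma_b=o(\dot z_b),\qquad\delta\dot z_b=o(\varsigma_b).
\]
So in this range $\chi_i=O(1)$, and the $i$th term of $\cC$ is at most
\[
(1+\eps'/2+o(1))\frac{\delta^2\alpha}{4\gamma\Delta_i}.
\]

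When $\sqrt N\Delta$ stays bounded, $\Psi_b$ is supported in $[0,O(N^{-1/4})]$. There $\nu_b^+\asymp N^{1/4}$, $\Psi_b'=O(N^{1/4})$ and $\dot\Psi_b=O(N^{1/2})$. These levels have $\chi_i=O(1)$ and together contribute $O(\delta)$ to $\cC$. Summing,
\[
\cC\le(1+\eps')\frac{\delta\alpha}{8\gamma}\log N.
\]
Finally $N/(\theta_j|\cJ|)=O(\log^2N)$ and $\cR_j=O(N\log\log N)$. This proves \eqref{goal}.

\emph{Step 4: $p=3$.} Let $A$ be a large constant, $j_0$ the first level with $s\ge-A$, and $\cJ=\{j:A\le s_j\le2A\}$. Put $y_j=(s_j/3)^{1/4}$, $w_i(y)=\int_{s_{j_0}}^{s_i}q_s(y)\,ds$, and
\[
\Psi_i(\omega y)=\vartheta\big(y_j^2(y_j-y)\big)\,\frac{w_i(y)}{w_j(y)} .
\]
By \eqref{scal}, $\max_i\chi_i=O(1)$ and
\[
\cC\le(1+o(1))\frac{\delta\omega^2}{2\omega'}\int_0^{y_j}\frac{dy}{w_j(y)} .
\]
By \eqref{wlow} and dominated convergence, the integral tends to $\cI$ as $A\to\infty$. By \eqref{qlow}, $\chi_j\le C$ with $C$ independent of $A$. Moreover $N/(\theta_j|\cJ|)\le CA^{-2}N^{4/3}$ and $\cR_j\le CA^{-1/2}N^{4/3}$. So \eqref{goal} holds for large $A$.
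\end{proof}

\subsection{Speed of convergence of the signs}
We first compare the odd parts of $F$ at different levels.

\begin{lemma}\label{outer}
Let $\cA$ be an event with even indicator that depends only on $x_0,\dots,x_{j-1}$. Then for every $F$,
\[
\max_{i\ge j}\|\one_\cA D_iF\|\le\|\one_\cA D_jF\|+C\sqrt{\cR_j\cD'(F)} .
\]
\end{lemma}

\begin{proof}
For $i\ge j$ put $\rho_i=\|\one_\cA D_iF\|^2$ and $v=\one_\cA\overline{D_iF}$. Let
\[
\Lambda(x)=\frac{\pi(\tau_ix)}{\pi(x)}=\frac{\pi_{i+1}(x_i)}{\pi_i(x_i)}\cdot\frac{\pi_i(x_{i+1})}{\pi_{i+1}(x_{i+1})} .
\]
By \eqref{comm}, $\rho_{i+1}=\E\big(\one_\cA\Lambda\,(D_i(F\circ\tau_i))^2\big)$. Since $\Lambda\le C$,
\[
\rho_{i+1}\le\E(v^2\Lambda)+C\sqrt{\rho_i\cS_i(F)}+C\cS_i(F).
\]
Let $u=v-\E_i\E_{i+1}v$ and $\cV=\cV_i+\cV_{i+1}$. As $v$ is even, Lemmas \ref{one}(i) and \ref{cold} give $\|u\|^2\le CN\cV/\theta_i$. Because $\E_i\E_{i+1}\Lambda=1$,
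\[
\E(v^2\Lambda)-\rho_i\le2\sqrt{\rho_i}\,\|u\|\,\|\Lambda-1\|+\E(u^2|\Lambda-1|).
\]
Applying Lemma \ref{one}(ii) to both factors of $\Lambda$, we obtain
\[
\rho_{i+1}\le\rho_i+C\frac{\ell_i}{\theta_i}\sqrt{\rho_i\cV}+C\frac{N\ell_i^2}{\theta_i}\cV .
\]
Sum over $i$ and use \eqref{Rj} and Lemma \ref{meta}. For $\rho^*=\max_{i\ge j}\rho_i$ this gives
\[
\rho^*\le\rho_j+C\sqrt{\rho^*\cR_j\cD'(F)}+C\cR_j\cD'(F),
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(b)]
We have $d=\sum_i\|D_iF\|^2$. For $\Delta_i\le0$, Lemma \ref{one}(i) gives $\|D_iF\|^2\le CN^{2-1/p}\cE_i(F)$. Some level $j$ with $-N^{-1+1/p}\le\Delta_j\le0$ has $\cE_j(F)\le CN^{-1/p}\cD(F)$, and hence $\|D_jF\|^2\le C\cR\cD(F)$. With Lemma \ref{outer} for $\cA=\Omega^n$ we conclude that
\begin{equation}\label{crude}
\sum_{\Delta_i\le0}\|D_iF\|^2\le o(\cT)\cD(F),\qquad\max_{\Delta_i>0}\|D_iF\|^2\le C\cR\cD'(F).
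\end{equation}
So $d\le C\cT\cD'(F)$. As $\cT N^{-5}\to0$, the first claim follows.

For the second claim we may assume $\cD(F)\le d/\cT$. Then $\cR\cD(F)\le C/\log N$. Fix a small $\eps>0$ and take $j_0,\cJ$ from Lemma \ref{flow}. Choose $j\in\cJ$ with $|\cJ|\cE_j(F)\le\cD(F)$. For $j_0\le i\le j$, let $x^{(i)}$ be obtained from $x$ by removing $x_j$ and inserting it at level $i$. With $\xi_k=\pi_{k+1}(x_k)/\pi_k(x_k)-1$,
\[
\pi(x^{(i)})=L_i\,\pi_i(x_j)\prod_{k\ne j}\pi_k(x_k),\qquad L_i=\prod_{k=i}^{j-1}(1+\xi_k).
\]
Let $\cA=\{\min_iL_i\ge1-\eps\}$. This event is of the type allowed in Lemma \ref{outer}.

We claim that $\|\one_\cA F\|\to1$, uniformly in $F$. Split $\bar F$ into $\E_k\bar F$ and the remainder, and apply Lemma \ref{one}. For $j_0\le k<j$ this gives
\begin{align*}
\E\big|\E_k(\bar F^2\xi_k)\big|&\le C\frac{\ell_k}{\theta_k}\sqrt{\cE_k(F)}+C\frac{N\ell_k^2}{\theta_k}\cE_k(F),\\
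\E(\bar F^2\xi_k^2)&\le C\frac{\ell_k^2}{N\theta_k}+C\frac{N\ell_k^2}{\theta_k}\cE_k(F).
\end{align*}
The sums over $k$ of both right sides tend to zero. This follows from \eqref{Rj}, $\cR\cD(F)\to0$, $\ell^2/\theta\le\theta^{-1/2}$ and $\max_k|\Delta_k|\to0$.

Now reveal $x_{j-1},x_{j-2},\dots$ under the probability measure $\bar F^2\pi$. The first sum bounds the expected total variation of the compensator of the partial sums of the $\xi_k$. The second bounds the variance of their martingale part. By Doob's inequality, $\max_i|\sum_{k=i}^{j-1}\xi_k|$ and $\sum_k\xi_k^2$ tend to zero in probability. As $\log(1+\xi_k)\ge\xi_k-C\xi_k^2$, the claim follows.

Fix $(x_k)_{k\ne j}$ in $\cA$, and apply Lemma \ref{flow} to the odd functions $u_i(x_j)=(D_iF)(x^{(i)})$. By \eqref{comm},
\[
(u_{i+1}-u_i)(x_j)=D_i(F\circ\tau_i-F)(x^{(i)}).
\]
Average over $(x_k)_{k\ne j}$, using $\one_\cA\le L_i/(1-\eps)$. The averages of $L_i\cE_i(u_i)$ and $L_i\pi_i((u_{i+1}-u_i)^2)$ are at most $\cE_i(F)$ and $\cS_i(F)$. Therefore
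\[
\|\one_\cA D_jF\|^2\le(1+C\eps)\cR\cD(F).
\]
Lemma \ref{outer} now gives $\|\one_\cA D_iF\|^2\le(1+C\sqrt\eps)\cR\cD'(F)$ for all $i\ge j$. There are at most $1+(\beta-\beta_c)/\delta$ such levels. Only $o(N)$ levels lie between $\beta_c$ and $\beta_j$, so by \eqref{crude} the levels $i<j$ contribute $o(\cT)\cD'(F)$ in total. Since $\one_\cA F\in\cH_d$,
\[
(1-o(1))\,d=\sum_i\|\one_\cA D_iF\|^2\le(1+C\sqrt\eps+o(1))\,\cT\cD'(F).
\]
As $\eps$ was arbitrary, this proves (b), and with it Theorem \ref{gap}.
\end{proof}

\section{Proof of Theorem \ref{cut}}

\subsection{The idea}
Everything except the signs reaches equilibrium in $O(N^3\log N)$ steps. The signs then behave like $n$ coins, each tossed at rate $\Gap(W)$. They are mixed once about $\sqrt n$ of them remain untossed. Below, $\eta\in(0,\frac14)$ is arbitrary.

\subsection{The upper bound}
As $W$ preserves $\cH_0$, the chain modulo reflections of the components is a Markov chain. Write $F=QF+(F-QF)$. The identity in \eqref{IW} and $(1-Q)^2\le1-Q\le1-Q^2$ then give $\cD(F)\le6n\langle F,(1-W)F\rangle$. By Proposition \ref{main}(a), Theorem \ref{DSC} applies to the quotient chain with $\Lambda=CN^3$, and $\log(1/\pi_*)\le CN^2$.

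So for some $t_0=O(N^3\log N)$, the density $f$ of $W^{t_0}(x,\cdot)$ satisfies $\|f_\emptyset-1\|=o(1)$, uniformly in $x$. Here
\[
f_J=\prod_{i\in J}D_i\prod_{i\notin J}(1-D_i)f .
\]
This is a signed average of the reflections of $f$. Since $f\ge0$, we have $|f_J|\le f_\emptyset$ pointwise. Hence the projection of $f$ on $\cH_d$ has squared norm at most $2\binom nd$.

Let $t=\lceil(1+\eta)n\cT\log n\rceil$. By Proposition \ref{main}(b) and \eqref{Wnorm},
\[
\|W^tf-1\|^2\le o(1)+2\sum_{1\le d\le n/\log N}\binom nd n^{-(1+\eta/2)d}+2\sum_{d>n/\log N}\binom nd n^{-cd}.
\]
In the last sum $\binom nd\le(e\log N)^d$, so the right side tends to zero. Since $t_0=o(t)$, we get $t_{\rm mix}(\eps)\le(1+\eta+o(1))n\cT\log n$.

\subsection{The lower bound}
Give the components uniformly permuted labels, which move with the swaps. The labelled chain is reversible for the product of $\pi$ and the uniform law. Let $\sigma^k$ be the configuration with label $k$, and put $g_k=|g(\sigma^k)|$ with $g$ from Proposition \ref{main}(c). Say that $k$ \emph{survives} until time $t$ if $g_k>0$ at all times up to $t$. Let $Z_t$ be the number of survivors.

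\emph{Step 1: survivors can be detected.} Let $Y=\sum_i\sgn S(x_i)$. Start from the law $\pi^+$ with density $\prod_i(1+\sgn S(x_i))$. It arises from $\pi$ by reflecting the components with $S<0$, so $Z_t$ has the same law as in equilibrium.

Condition on the motion of the labels, the levels chosen for updates, and all values of $(|S|,R)$. The signs of the different labelled components are then independent. A sign is chosen uniformly when $S$ leaves $0$. An update that starts and ends at $|S|=1$ reverses it with probability at most $\frac12$, because $T_b(\sigma,\sigma)\ge\frac12$. All other steps between nonzero values of $S$ preserve it.

So every sign has nonnegative conditional mean, and survivors have sign $+1$. Thus $Y_t$ has conditional mean at least $Z_t$ and conditional variance at most $n$. Under $\pi$, $Y$ has mean $0$ and variance at most $n$. Consequently $\|\pi^+W^t-\pi\|_{\rm TV}\to1$ whenever $Z_t/\sqrt n\to\infty$ in probability. Also, the projection of the density of $\pi^+$ on $\cH_1$ is $Y$, so
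\begin{equation}\label{surv}
\E Z_t\le\langle Y,W^tY\rangle\le n(1-\Gap(W))^t .
\end{equation}

\emph{Step 2: there are many survivors.} Run the stationary labelled chain in continuous time, with generator $\mathcal L=W-1$. Define $t$ by $t\Gap(W)=u:=(\frac12-\eta)\log n$. By \eqref{surv}, each label survives with probability at most $e^{-u}$. Let $a=\E g_k^2\asymp1$ and
\[
\cM_k=\frac{g_k(0)g_k(t)}a\exp\Big(-\int_0^t\frac{\mathcal Lg_k}{g_k}(s)\,ds\Big)\one_{\{k\text{ survives}\}} .
\]
This is the usual exponential martingale, so $\E\cM_k=1$. A step changes at most one of the $\sigma^k$. Hence $\mathcal L(g_kg_l)=g_k\mathcal Lg_l+g_l\mathcal Lg_k$ for $k\ne l$. So $\cM_k\cM_l$ is a martingale as well, and
\begin{equation}\label{orth}
\E\cM_k\cM_l=a^{-2}\E(g_k^2g_l^2)\le\frac n{n-1}.
\end{equation}

Under $\P^k=\cM_k\P$ the chain has jump rates $W(x,y)g_k(y)/g_k(x)$. It starts from the density $g_k^2/a$, which is reversible for these rates. Since $g_k\le1$ and $Qg_k=g_k$, Proposition \ref{main}(c) and Theorem \ref{gap} give
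\[
\E^k\log\cM_k\le C+\frac ta\langle g_k,-\mathcal Lg_k\rangle
\le C+\frac{t\sum_i\cE_i(g)}{2n\sum_i\pi_i(g^2)}\le(1+o(1))u .
\]
On the other hand, for $y\ge0$,
\[
\P^k(\log\cM_k\le u-y)\le e^{u-y}\P(k\text{ survives})\le e^{-y}.
\]
The two bounds together imply $\E^k(\log\cM_k-u)_+=o(\log n)$. Thus $\P^k(\cM_k>B)\to0$ for $B=n^{(1-\eta)/2}$.

The sum $\sum_k\cM_k\one_{\{\cM_k\le B\}}$ therefore has mean $(1-o(1))n$. By \eqref{orth} its second moment is at most $n^2+nB$. With probability tending to one it exceeds $n/2$, and then there are at least $n/(2B)=\frac12n^{(1+\eta)/2}$ survivors.

By time $t$ at least $(1-\eta)t$ steps have been made, with probability tending to one, and the number of survivors is nonincreasing. So Step 1 gives, for large $N$,
\[
t_{\rm mix}(\eps)\ge(1-\eta)\Big(\frac12-\eta\Big)\frac{\log n}{\Gap(W)} .
\]
Letting $\eta\to0$ in both bounds proves Theorem \ref{cut}.\qed

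\appendix
\section{General preparations}

Write $\Ent_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. The following facts are standard; see \cite{BGL}.

\begin{lemma}\label{std}
(i) Under a product measure, variance and entropy are at most the sum of the mean conditional variances, respectively entropies, in the single coordinates.

(ii) $\mu(v^2\phi)\le\Ent_\mu v^2+\mu(v^2)\log\mu(e^\phi)$.

(iii) (Rothaus) $\Ent_\mu v^2\le\Ent_\mu(v-\mu v)^2+2\Var_\mu v$. On a finite set it follows that $\Ent_\mu v^2$ is at most $3(\max v-\min v)^2$, and at most $(2+\log(1/\min\mu))\Var_\mu v$.

(iv) (Bakry--\'Emery) If $\nu\propto e^{-V}$ on an interval and $V''\ge\rho>0$, then $\Var_\nu f\le\rho^{-1}\nu(f'^2)$ and $\Ent_\nu f^2\le2\rho^{-1}\nu(f'^2)$.
\end{lemma}

\begin{lemma}[Hardy inequality]\label{hardy}
Let $\nu>0$ be a function on an interval $J$ with endpoint $z_*$. Suppose that $\nu$ decreases with the distance from $z_*$, by a factor of at least $e^c$ on every subinterval of length $\lambda$. Then
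\[
\int_J(f-f(z_*))^2\nu\le C\lambda^2\int_Jf'^2\nu,
\]
with $C$ depending only on $c$.
\end{lemma}

\begin{proof}
Say that $z_*$ is the left endpoint. By Cauchy--Schwarz,
\[
(f(z)-f(z_*))^2\le C\lambda\,\nu(z)^{-1/2}\int_{z_*}^zf'^2\nu^{1/2}.
\]
Multiply by $\nu(z)$, integrate, and use $\int_{z\ge y}\nu^{1/2}\le C\lambda\nu(y)^{1/2}$.
\end{proof}

\begin{theorem}[{Diaconis and Saloff-Coste \cite[Lemma 3.1, Theorem 3.7]{DS}}]\label{DSC}
Let $W$ be a finite $\pi$-reversible kernel with nonnegative spectrum, and let $\pi_*=\min\pi\le1/e$. Suppose that $\Ent F^2\le\Lambda\langle F,(1-W)F\rangle$ for all $F$. Then for $u>0$ and $t\ge\Lambda(\log\log(1/\pi_*)+u)$,
\[
\max_x\|W^t(x,\cdot)/\pi-1\|\le e^{1-u}.
\]
\end{theorem}

The theorem is stated in \cite{DS} for continuous time. It carries over because $y^t\le e^{-t(1-y)}$ for eigenvalues $y\in[0,1]$.

\section{Analysis of $G_b$}

We prove Proposition \ref{land}. The location and order of the transition go back to \cite{EOT}. Put $a=e^b/2$. Then
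\[
m_b(z)=\frac{\sinh z}{a+\cosh z},\qquad r_b(z)=\frac{\cosh z}{a+\cosh z},\qquad
G_b'(z)=z\Big(\frac1{2bK}-\frac1{\kappa_b(z)}\Big),
\]
where
\begin{equation}\label{kappa}
\kappa_b(z)=\frac z{m_b(z)}=a+1+\frac{2-a}6z^2+\frac{7a-8}{360}z^4+O(z^6).
\end{equation}
For $z>0$, $\kappa_b'$ has the sign of
\[
\frac{\sinh z\cosh z-z}{z\cosh z-\sinh z}-a .
\]
The coefficients of $z^{2k+1}$ in the numerator and denominator have ratio $4^k/(2k)$, which increases in $k\ge1$. So the fraction increases from $2$ to $\infty$. Thus $\kappa_b$ is increasing if $a\le2$. If $a>2$, it first decreases and then increases to infinity.

\medskip\noindent\textbf{High temperatures.} For $b\le\beta_c$ we have $a\le2$ and $a+1\ge2bK$, so $G_b'>0$ on $(0,\infty)$. Also $m_b'=(1+a\cosh z)/(a+\cosh z)^2$ is maximal at $0$. Hence $G_b''\ge G_b''(0)$, which is positive for $b<\beta_c$.

\medskip\noindent\textbf{The critical region.} We have $a+1-2bK=-\alpha\Delta+O(\Delta^2)$. So \eqref{kappa} gives the expansion of $G_b'$, and the bound on $G_b''$ follows since $G_b''$ is bounded. For small $\Delta>0$ there is exactly one positive critical point $z_b$, and $z_b^{2p-2}\sim\alpha\Delta/\gamma$. For small $z$,
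\[
\kappa_b(z)-\kappa_b(z_b)=(\gamma+o(1))(z^{2p-2}-z_b^{2p-2}).
\]
For $p=3$ this uses $2-a=O(\Delta)=o(z_b^2)$. For $z$ bounded away from $0$ and $|\Delta|$ small, the shape of $\kappa_b$ gives $G_b'(z)\asymp z$. These facts prove the two-sided bound on $G_b'$. For $p=2$, the analyticity follows from the implicit function theorem in the variables $(\Delta,z^2)$. This proves (b).

\medskip\noindent\textbf{Low temperatures.} Suppose that $\min\kappa_b<2bK$. Then the largest critical point $z_b$ is a nondegenerate local minimum and is smooth in $b$. There is at most one other positive critical point. It is a local maximum, and it exists only if $a+1>2bK$.

Put $f(b)=G_b(0)-G_b(z_b)$, $y=\cosh z_b$, $m=m_b(z_b)$, $r=r_b(z_b)$ and $r_0=1/(a+1)$. Differentiating and using $z_b=2bKm$, we find
\begin{align*}
f'&=h_b(z_b)-h_b(0)=Km^2-r+r_0=m^2\Big(K-\frac{a(a+y)}{(a+1)(y+1)}\Big),\\
f''&=r(1-r)-r_0(1-r_0)+\frac{m^2}{G_b''(z_b)}\Big[(1-r)^2-\frac2b(1-r-Kr+Km^2)\Big].
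\end{align*}

We claim that $f'=0$ implies $f''>0$. Indeed, if $f'=0$, then $K>1$ and $y>1$ force $a>2K$. Moreover
\[
1-r-Kr+Km^2=1-r_0-Kr=\frac K{a+y},\qquad a+y=\frac{K(a^2-1)}{(K-1)a+K}.
\]
In particular $r_0<r<1-r_0$, so $r(1-r)>r_0(1-r_0)$. As $1-r=a/(a+y)$, the square bracket is positive if and only if
\[
\frac{\log 2a}{1-a^{-2}}\,\big((K-1)a+K\big)>2K^2 .
\]
The left side increases for $a\ge2$, since $a^2-1>2\log2a$ there. At $a=2K$ the inequality reads $4K\log4K>4K+2$. This holds because $4bK-e^b-2$ has its strict maximum at $b=\log4K$ and is nonnegative at $b=\log4$. The claim follows.

As $b\downarrow\beta_c$ we have $f\to0$ and $f'/m^2\to K-e^{\beta_c}/4>0$. Let $(\beta_c,b^*)$ be the maximal interval on which $\min\kappa_b<2bK$ and $f'>0$. Suppose $b^*<\infty$. Then $\min G_{b^*}<G_{b^*}(0)$, which implies $\min\kappa_{b^*}<2b^*K$. Hence $f'(b^*)=0$ and $f''(b^*)\le0$, contrary to the claim. So for all $b>\beta_c$, $z_b$ is the global minimum on $[0,\infty)$ and $h_b(0)<h_b(z_b)$.

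Finally let $0<z<z_b$ be critical, so that $a+1>2bK$. At positive critical points $h_b=\psi/(2bK)$, where $\psi(z)=z^2/(2b)-z\coth z$. The function $\psi$ is convex in $z^2$, because
\[
z\coth z=1+\sum_{k\ge1}\frac{2z^2}{z^2+k^2\pi^2}.
\]
Also $\psi(0)=-1<2bKh_b(0)<\psi(z_b)$. Therefore $\psi(z)<\psi(z_b)$, that is, $h_b(z)<h_b(z_b)$. This proves (a).\qed

\end{document}
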